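\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tsp}{\mathbb{T}^\alpha_{\mathrm{sp}}}
\newcommand{\Dsp}{\Delta_{\mathrm{sp}}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sz}{\mathfrak{z}}
\newcommand{\sw}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
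\DeclareMathOperator{\diam}{diam}

\title{The Brownian Web Tree by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cannizzaro and Hairer~\cite{CH} which constructs
the Brownian Web as a random spatial $\R$-tree and characterises its law.
The tree is the completion, for the ancestral distance, of the set traced in the plane by
coalescing Brownian motions with rational starting points.
Two elementary lemmas compare this distance with the Euclidean one.
At large scales they show that the tree is locally compact and its evaluation map proper.
At small scales they show that this map is H\"older continuous and that a fixed point of
the plane has a single preimage. The proof involves no tightness argument, no compactness
criterion for sets of trees and no earlier result on the Brownian Web.
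\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Start a Brownian motion from every point of space-time and let any two of them merge when
they meet. The resulting object goes back to Arratia~\cite{A}. It was constructed by T\'oth
and Werner~\cite{TW}, and Fontes, Isopi, Newman and Ravishankar~\cite{FINR} realised it as
a random compact set of paths and named it the Brownian Web; see~\cite{SSS} for a survey.
Merging paths form a tree, in which the distance between two points is the total time needed
to travel from both to their common ancestor. The topology of~\cite{FINR} does not control
this distance. Cannizzaro and Hairer, who needed it for the Brownian Castle~\cite{CHbc},
therefore gave in~\cite{CH} a construction of the Web as a random metric space.
The purpose of this note is to prove their main theorem in a simpler way.

The state space $\Tsp$ consists of quadruplets $\zeta=(\ST,\ast,d,M)$, taken up to isomorphism.
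Here $(\ST,d)$ is a complete and locally compact $\R$-tree, $\ast$ is one of its points, and the
\emph{evaluation map} $M\colon\ST\to\R^2$ is proper and locally little $\alpha$-H\"older
continuous (see Definition~\ref{d:space}). It carries the Borel $\sigma$-algebra of the metric
$\Dsp$ of~\cite{CH}.

Time runs backward throughout. Given points $z_i=(t_i,x_i)$, $i\le m$, let $X_i$ be Brownian
motions on $(-\infty,t_i]$ with $X_i(t_i)=x_i$, which move independently while apart and
together once they have met. Set
\[
\tau_{ij}=\sup\{s\le t_i\wedge t_j\,:\,X_i(s)=X_j(s)\}\,,\qquad d_{ij}=t_i+t_j-2\tau_{ij}\,.
\]

\begin{theorem}[{\cite[Theorem 1.1]{CH}}]\label{t:main}
Let $\alpha\in(0,\frac12)$. There is a random element $\zeta=(\ST,\ast,d,M)$ of $\Tsp$,
unique in law, such that
\begin{enumerate}
\item $M(\ast)=(0,0)$;
\item each deterministic $z\in\R^2$ has almost surely exactly one preimage $\sz_z$ under $M$;
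\item for deterministic $z_1,\dots,z_m\in\R^2$, the matrices $(d(\sz_{z_i},\sz_{z_j}))_{i,j\le m}$
and $(d_{ij})_{i,j\le m}$ have the same law;
\item for each deterministic countable dense $\cD\subset\R^2$, the points $\sz_z$, $z\in\cD$,
are almost surely dense in $\ST$.
\end{enumerate}
\end{theorem}

The range of $\alpha$ is that of~\cite[Theorem 3.8]{CH} and cannot be enlarged
(Remark~\ref{r:sharp}). In the introduction of~\cite{CH}, $d_{ij}$ is misprinted with the
opposite sign.

\begin{proof}
In Section~\ref{s:tree} we build a quadruplet which almost surely lies in $\Tsp$
(Proposition~\ref{p:tree}) and has properties 1--4 (Proposition~\ref{p:char}).
For any $\zeta$ with these properties, $a(q,q')=d(\sz_q,\sz_{q'})$ is a random metric on $\Q^2$,
whose law is prescribed by property~3. By properties 1, 2 and 4 and the deterministic
Lemma~\ref{l:code}, every closed $F\subset\Tsp$ comes with a measurable set $\cA_F$ of metrics,
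depending on $F$ only, such that $\{\zeta\in F\}=\{a\in\cA_F\}$ up to a null set.
Closed sets form a $\pi$-system generating the Borel $\sigma$-algebra. Hence $\zeta$ is
measurable and its law is determined.
\end{proof}

Let us describe the construction. The coalescing paths started from $\Q^2$ cover a set
$S\subset\R^2$, which has two metrics: the Euclidean one and the ancestral distance $d$.
The tree is the completion of $(S,d)$, and $M$ extends the inclusion of $S$ in the plane.
We prove one comparison between the two metrics in each direction. Since $S$ is invariant in law
under rational translations and diffusive scalings, each comparison can be used twice.

\begin{center}\small
\begin{tabular}{@{}p{6.6cm}p{3.3cm}p{3.9cm}@{}}
\toprule
 & In large boxes & In small boxes\\
\midrule
Lemma~\ref{l:barrier}: points within bounded $d$-distance of a box stay near it in the plane
 & $M$ is bounded on balls & $M$ is H\"older continuous\\[2pt]
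Lemma~\ref{l:net}: the part of $S$ inside a box is totally bounded for $d$
 & $M$ is proper & a fixed point has only one preimage\\
\bottomrule
\end{tabular}
\end{center}

The two statements about large boxes together give local compactness. For the last entry, the
$d$-diameter of $S$ in the unit box is finite, so that in a box of width $\lambda$ it is of
order $\lambda^2$.

\subsection{Relation to previous constructions}

The closest work is of course~\cite{CH}, where the tree is obtained as the limit in $\Tsp$ of
the trees spanned by finitely many paths, and is identified with the completion used here.
That proof rests on a description of the compact subsets of $\Tsp$ and on a result about
increasing sequences of trees (Proposition~2.17 and Lemma~2.18 there). It then requires five
probabilistic arguments. One confines balls of the tree to a bounded region, three control
covering numbers, the modulus of continuity and properness (Lemmas 3.3--3.5 there), and the
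last traps a fixed point in shrinking triangles of paths. The covering and trapping arguments
quote results on the classical Web.

In the present proof the theory of compactness in $\Tsp$ is not needed, and neither is the
fact that $\Tsp$ is Polish. Confinement and the modulus of continuity become a single lemma.
The estimate for properness and the trapping argument disappear, since both conclusions follow
from total boundedness. The metric $\Dsp$ enters only through measurability. We should add that
the framework of~\cite{CH} also serves the convergence theorems of that paper, which we do not
consider.

The ideas behind our two lemmas are classical. The use of a few paths as barriers for all
others appears in~\cite[Appendix B]{FINR} and~\cite[Lemma 3.4]{CH}. The count in
Lemma~\ref{l:net} is the usual first moment proof of Arratia's observation that coalescing
Brownian motions come down from infinity~\cite{A,TW}; compare~\cite[Proposition 2.7]{SSS}.
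We pass from rational to general points as in Step~3 of the proof of~\cite[Theorem 2.3]{SSS}.
That the distances between countably many points determine the tree is the uniqueness argument
of~\cite{CH}. Lemma~\ref{l:code} is a measurable version of it, proved by an approximation
akin to~\cite[Lemmas 2.12 and 2.15]{CH}. Finally, metric spaces built from coalescing Brownian
motions were considered earlier by Aldous~\cite[Section 4.2]{Ald}, at a fixed time
in~\cite{DEFKZ,GSW}, and for a single conditioned cluster by Saha~\cite{Saha}.

\subsection{Outline of the paper}

Section~\ref{s:prelim} contains the definitions and the facts about coalescing Brownian motions
that we use. In Section~\ref{s:tree} we prove the two lemmas and deduce properties 1--4.
Section~\ref{s:further}, which is not needed for Theorem~\ref{t:main}, recovers the additional
properties listed in~\cite[Theorem 3.8]{CH}. The appendix deals with measurability.

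\subsection*{Notation}

A point of the plane is written $z=(t_z,x_z)$, time first, and $\|\cdot\|$ is the Euclidean norm.
For $\lambda>0$ we use the open boxes
\[
B(z,\lambda)=z+(-\lambda^2,\lambda^2)\times(-\lambda,\lambda)\,.
\]
Given $(\ST,\ast,d,M)$, let $\ST^{(r)}$ be the closed ball of radius $r$ about $\ast$, and
\[
\omega^{(r)}(M,\delta)=\sup\{\|M(\sz)-M(\sw)\|\,:\,\sz,\sw\in\ST^{(r)},\ d(\sz,\sw)\le\delta\}\,.
\]
Probability spaces are assumed complete.

\section{Preliminaries}\label{s:prelim}

\subsection{Spatial \texorpdfstring{$\R$}{R}-trees}

We use the following standard characterisation (see~\cite[Chapter 3]{E}, in particular
Theorem~3.40). A metric space is an $\R$-tree if and only if it is connected and any four of
its points satisfy
\begin{equation}\label{e:four}
d(p_1,p_2)+d(p_3,p_4)\le\max\big\{d(p_1,p_3)+d(p_2,p_4),\ d(p_1,p_4)+d(p_2,p_3)\big\}\,.
\end{equation}
Both conditions pass to the completion.

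\begin{definition}[{\cite[Definition 2.7]{CH}}]\label{d:space}
For $\alpha\in(0,1)$, a quadruplet $(\ST,\ast,d,M)$ belongs to $\Tsp$ if
\begin{itemize}
\item $(\ST,d)$ is an $\R$-tree with compact closed balls, and $\ast\in\ST$;
\item $M\colon\ST\to\R^2$ satisfies $\omega^{(r)}(M,\delta)=o(\delta^\alpha)$ as $\delta\to0$,
for every $r$;
\item $M^{-1}(K)$ is compact for every compact $K\subset\R^2$.
\end{itemize}
Two quadruplets are identified when a bijective isometry between them respects $\ast$ and $M$.
\end{definition}

Let $\cA$ be the set of metrics on $\Q^2$, with the $\sigma$-algebra generated by the maps
$a\mapsto a(q,q')$. We say that $a\in\cA$ \emph{codes} $\zeta\in\Tsp$ if there is a dense family
$(\sz_q)_{q\in\Q^2}$ in $\ST$ with $\sz_0=\ast$, $M(\sz_q)=q$ and $d(\sz_q,\sz_{q'})=a(q,q')$.
The next lemma is all we need to know about $\Dsp$. The definition of that metric and the proof
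are in Appendix~\ref{a:code}.

\begin{lemma}\label{l:code}
For every closed $F\subset\Tsp$ there is a measurable $\cA_F\subset\cA$ such that, whenever $a$
codes $\zeta$, one has $\zeta\in F$ if and only if $a\in\cA_F$.
\end{lemma}

\subsection{Coalescing Brownian motions and their skeleton}

Let $\cD\subset\R^2$ be countable. Coalescing Brownian motions $\pi_z\colon(-\infty,t_z]\to\R$,
$z\in\cD$, are obtained by enumerating $\cD$ and letting each path follow an independent
Brownian motion until it meets an earlier path, which it follows from then on. Every finite
subfamily has the law described in the introduction. Almost surely any two paths meet, and
they stay together afterwards. In particular, being continuous, they preserve their order.

Let $\cF_s$ be generated by the values of the paths at times $\ge s$, and let $t_z,t_w\ge s$.
By the Markov property, given $\cF_s$ the process $h\mapsto\pi_z(s-h)-\pi_w(s-h)$ is a Brownian
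motion of variance $2h$ absorbed at $0$. The reflection principle gives
\begin{equation}\label{e:two}
\P\big(\pi_z(s-h)\neq\pi_w(s-h)\,\big|\,\cF_s\big)\le\frac{|\pi_z(s)-\pi_w(s)|}{\sqrt h}\,,
\qquad h>0\,.
\end{equation}
Since $\cD$ is countable, this remains true if $z$ and $w$ are chosen in an
$\cF_s$-measurable way.

The \emph{skeleton} is the set $S(\cD)=\{(s,\pi_z(s)):z\in\cD,\ s\le t_z\}$, which contains $\cD$.
All paths through a point $p\in S(\cD)$ agree on $(-\infty,t_p]$, and we call their common
restriction $\pi_p$. Put
\begin{equation}\label{e:d}
\tau(p,p')=\max\{s\le t_p\wedge t_{p'}:\pi_p(s)=\pi_{p'}(s)\}\,,\qquad
d(p,p')=t_p+t_{p'}-2\tau(p,p')\,.
\end{equation}
Note that $|t_p-t_{p'}|$ and $t_p-\tau(p,p')$ are both at most $d(p,p')$.

\begin{lemma}\label{l:skeleton}
The space $(S(\cD),d)$ is an $\R$-tree. If $z_n\to z$ in the plane, all of these being
deterministic points of $\cD$, then $d(z_n,z)\to0$ in probability.
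\end{lemma}

\begin{proof}
Write $\tau_{ij}=\tau(p_i,p_j)$. Coalescence gives $\tau_{ik}\ge\tau_{ij}\wedge\tau_{jk}$,
and~\eqref{e:four} reads
\[
\tau_{12}+\tau_{34}\ge\min\{\tau_{13}+\tau_{24},\ \tau_{14}+\tau_{23}\}\,.
\]
By symmetry we may assume that $\tau_{13}$ is the largest of the four times on the right. Then
$\tau_{12}\ge\tau_{23}$ and $\tau_{34}\ge\tau_{14}$, which proves~\eqref{e:four}. The case
$p_3=p_4$ is the triangle inequality, and $d(p,p')=0$ forces $p=p'$. The graph of each path is
isometric to a half-line and any two graphs intersect, so the skeleton is connected.

For the second claim, take expectations in~\eqref{e:two} with $s=t_z\wedge t_w$ to get
\[
\P\big(d(z,w)>|t_z-t_w|+2h\big)\le\big(|x_z-x_w|+|t_z-t_w|^{1/2}\big)/\sqrt h\,.\qedhere
\]
\end{proof}

\section{The Brownian Web Tree}\label{s:tree}

From now on $S=S(\Q^2)$. For $z\in\Q^2$ and rational $\lambda>0$, the map
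$(t,x)\mapsto z+(\lambda^2t,\lambda x)$ is a bijection of $\Q^2$. It therefore transforms our
family of paths into one with the same law, sends $B(0,1)$ to $B(z,\lambda)$, and multiplies
ancestral distances by $\lambda^2$. We refer to this as \emph{scaling}.

\subsection{Comparing the two metrics}

\begin{lemma}\label{l:barrier}
Let $z\in\Q^2$, let $\lambda>0$ be rational and let $u\ge1$ be an integer. Outside an event of
probability at most $8e^{-u^2/8}$, all $p\in S\cap B(z,\lambda)$ and $p'\in S$ satisfy
\[
d(p,p')\le\lambda^2\quad\Longrightarrow\quad|x_{p'}-x_z|<5u\lambda\,.
\]
\end{lemma}

\begin{proof}
By scaling, take $z=0$ and $\lambda=1$. Outside an event of the stated probability, each of the
four paths started from $(2,\pm2u)$ and $(2,\pm4u)$ stays at distance less than $u$ from its
initial position during $[-2,2]$. If $p\in B(0,1)$ and $d(p,p')\le1$, this interval contains
$t_p$, $t_{p'}$ and $\tau=\tau(p,p')$. Suppose that $x_{p'}\ge5u$. Then $p$ lies to the left of
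$\pi_{(2,2u)}$ and $p'$ to the right of $\pi_{(2,4u)}$. As order is preserved,
\[
\pi_p(\tau)\le\pi_{(2,2u)}(\tau)<3u<\pi_{(2,4u)}(\tau)\le\pi_{p'}(\tau)\,,
\]
contradicting the definition of $\tau$. The case $x_{p'}\le-5u$ is symmetric.
\end{proof}

Take $z=0$ and let $u\to\infty$ for each integer $\lambda$. We find that almost surely, for all
$A\subset S$ and $r>0$,
\begin{equation}\label{e:bounded}
A\text{ is bounded in }\R^2\quad\Longrightarrow\quad
\{p\in S:d(p,A)\le r\}\text{ is bounded in }\R^2\,.
\end{equation}

\begin{lemma}\label{l:net}
Almost surely, every $A\subset S$ which is bounded in $\R^2$ is totally bounded for $d$.
\end{lemma}

\begin{proof}
For $s\in\Q$ and rational $h,L>0$, let
\[
\Xi(s,h,L)=\{(s-h,\pi_p(s-h))\,:\,p\in S,\ t_p=s,\ |x_p|\le L\}\,.
\]
Among the first $n$ paths, keep those which pass through $\{s\}\times[-L,L]$ and order them by
their positions at time $s$. The number of positions they occupy at time $s-h$ is at most one
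plus the number of neighbouring pairs which have not met by then. The gaps between neighbours
add up to at most $2L$. Thus~\eqref{e:two} and monotone convergence in $n$ yield
\begin{equation}\label{e:count}
\E\,\#\Xi(s,h,L)\le1+2L/\sqrt h\,,
\end{equation}
and almost surely all these sets are finite.

By~\eqref{e:bounded}, there is an integer $L$ such that $[-L,L]^2$ contains every point within
$d$-distance $1$ of $A$. Let $h\le1$ be rational. From $p\in A$, follow $\pi_p$ down to time
$s=h\lfloor t_p/h\rfloor$, and then for a further time $h$. This shows that $p$ is within
distance $2h$ of the finite set
\begin{equation}\label{e:net}
\bigcup_{s\in h\Z\cap[-L,L]}\Xi(s,h,L)\,.
\end{equation}
Since $h$ can be taken arbitrarily small, the lemma follows.
\end{proof}

\subsection{Construction and characterisation}

Let $(\ST,d)$ be the completion of $(S,d)$, and let $\ast=(0,0)\in S$. We regard
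$\Q^2\subset S$ as subsets of $\ST$.

\begin{proposition}\label{p:tree}
Almost surely, the inclusion $S\subset\R^2$ extends to a continuous surjection
$M\colon\ST\to\R^2$ such that, for every $r>0$,
\begin{equation}\label{e:levy}
\omega^{(r)}(M,\delta)=O\big(\sqrt{\delta\log(1/\delta)}\big)\qquad\text{as }\delta\to0\,,
\end{equation}
and $\zeta=(\ST,\ast,d,M)$ belongs to $\Tsp$ for all $\alpha<\frac12$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:skeleton}, $\ST$ is an $\R$-tree. Fix an integer $L$, cover $[-L,L]^2$ by
$O(8^n)$ boxes $B(z,2^{-n})$ with rational centres, and apply Lemma~\ref{l:barrier} to each of
them with $u_n=\lceil5\sqrt n\,\rceil$. Since $\sum_n8^ne^{-25n/8}<\infty$, the Borel--Cantelli
lemma shows that almost surely, for all large $n$ and all $p,p'\in S\cap[-L,L]^2$,
\[
d(p,p')\le4^{-n}\quad\Longrightarrow\quad\|p-p'\|\le4^{-n}+(5u_n+1)2^{-n}\,.
\]
By~\eqref{e:bounded}, every ball of $(S,d)$ lies in one of the squares $[-L,L]^2$. The inclusion
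is thus bounded and uniformly continuous on balls. It extends to a continuous map $M$ on $\ST$,
which is bounded on balls and satisfies~\eqref{e:levy}.

Let $K\subset\R^2$ be compact and let $B\supset K$ be an open box. As $S$ is dense in $\ST$ and
$M^{-1}(B)$ is open,
\begin{equation}\label{e:closure}
M^{-1}(B)\ \text{ is contained in the closure of }\ S\cap B\ \text{ in }\ST\,.
\end{equation}
That closure is compact by Lemma~\ref{l:net}, and so is its closed subset $M^{-1}(K)$. Hence $M$
is proper. Since $M$ is bounded on balls, closed balls are compact. Finally, the image of the
proper map $M$ is closed and contains $\Q^2$, so $M$ is onto.
\end{proof}

\begin{proposition}\label{p:char}
The quadruplet $\zeta$ has properties 1--4 of Theorem~\ref{t:main}.
\end{proposition}

\begin{proof}
Property 1 holds by definition.

\smallskip\noindent\emph{Property 2.}
For rational $q$ and $\lambda$, let $V(q,\lambda)$ be the $d$-diameter of $S\cap B(q,\lambda)$.
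This is a random variable, since it can be computed from the countably many points of $S$ with
rational time coordinate. By Lemma~\ref{l:net} and scaling,
\[
V(0,1)<\infty\ \text{ almost surely}\,,\qquad
V(q,\lambda)\overset{\mathrm{law}}{=}\lambda^2\,V(0,1)\,.
\]
Given $z\in\R^2$, choose $q_n\in\Q^2$ with $z\in B(q_n,1/n)$. Then $V(q_n,1/n)\to0$ in
probability, so that by~\eqref{e:closure}, almost surely,
\[
\diam M^{-1}(z)\le\inf_nV(q_n,1/n)=0\,.
\]
As $M$ is onto, $z$ has exactly one preimage $\sz_z$. In particular $\sz_q=q$ for $q\in\Q^2$.
Moreover, for every sequence $\sw_n$ in $\ST$,
\begin{equation}\label{e:lift}
M(\sw_n)\to z\quad\Longrightarrow\quad\sw_n\to\sz_z\,,
\end{equation}
because such a sequence is relatively compact by properness, and its limit points are preimages
of $z$.

\smallskip\noindent\emph{Property 3.}
Choose rational points $q_i^n\to z_i$. By~\eqref{e:lift}, the matrix $(d(q_i^n,q_j^n))_{i,j}$
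converges almost surely to $(d(\sz_{z_i},\sz_{z_j}))_{i,j}$. Its law does not change if we
compute it in a skeleton $S(\Q^2\cup\{z_1,\dots,z_m\})$ instead. There, by
Lemma~\ref{l:skeleton} and the triangle inequality, it converges in probability to
$(d(z_i,z_j))_{i,j}$, which has the law of $(d_{ij})_{i,j}$.

\smallskip\noindent\emph{Property 4.}
We first show that $\Q^2$ is dense in $\ST$. Fix $q\in\Q^2$ and a rational $s\le t_q$, and set
\[
p=(s,\pi_q(s))\,,\qquad p_n=(s,\lceil n\pi_q(s)\rceil/n)\in\Q^2\,.
\]
The point $p_n$ is $\cF_s$-measurable, so~\eqref{e:two} gives
$\P(d(p,p_n)>2h)\le1/(n\sqrt h)$ for every $h>0$. Thus $p$ almost surely lies in the closure of
$\Q^2$ in $\ST$. The points $p$ of this form are countably many and dense in $S$, whence the claim.

Now let $\cD\subset\R^2$ be countable and dense. Almost surely every point of $\cD\cup\Q^2$ has
a unique preimage. By~\eqref{e:lift}, the closure of $\{\sz_z:z\in\cD\}$ then contains $\Q^2$,
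and hence all of $\ST$.
\end{proof}

\begin{remark}\label{r:sharp}
Theorem~\ref{t:main} fails for $\alpha\ge\frac12$. Otherwise, the metric
$a(q,q')=d(\sz_q,\sz_{q'})$ of the tree it provides would almost surely satisfy
\[
\sup\big\{\|q-q'\|/\sqrt{a(q,q')}\,:\,q\ne q',\ a(0,q)<2,\ a(0,q')<2\big\}<\infty\,.
\]
By property 3 the same would hold for the tree built above. By density of $\Q^2$, the Brownian
path $\pi_0$ would then be $\frac12$-H\"older continuous on $[-1,0]$, which it almost surely is not.
\end{remark}

\subsection{Rays and covering numbers}\label{s:further}

On the way to Theorem~\ref{t:main}, Cannizzaro and Hairer obtain some more information about
the tree. It can be read off from our construction as well.

\begin{proposition}\label{p:rays}
Almost surely, for each $\sz\in\ST$, with $M(\sz)=(t,x)$, there is an isometric embedding
$\rho(\sz,\cdot)\colon(-\infty,t]\to\ST$ with $\rho(\sz,t)=\sz$ and
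$M(\rho(\sz,s))=(s,\pi_\sz(s))$ for some path $\pi_\sz$, and the following hold.
\begin{enumerate}
\item[(a)] The paths $\pi_\sz$ do not cross. If $M(\sz')=(t',x')$ and
$\tau=\sup\{s<t\wedge t':\pi_\sz(s)=\pi_{\sz'}(s)\}$, then $d(\sz,\sz')=t+t'-2\tau$ and
$\rho(\sz,\cdot)=\rho(\sz',\cdot)$ on $(-\infty,\tau]$.
\item[(b)] For deterministic $z_1,\dots,z_m$, the paths attached to $\sz_{z_1},\dots,\sz_{z_m}$
are coalescing Brownian motions.
\item[(c)] For all $r>0$ and $\theta>\frac32$, the set $\ST^{(r)}$ can be covered by
$O(\eps^{-\theta})$ balls of radius $\eps$, as $\eps\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p_n\in S$ converge to $\sz$. By~\eqref{e:d}, $\tau(p_n,p_k)\to t$ as $n,k\to\infty$, so that
for each $s<t$ the paths $\pi_{p_n}$ eventually all agree on $(-\infty,s]$. This defines
$\pi_\sz$ on $(-\infty,t)$, independently of the sequence. Set $\rho(\sz,s)=(s,\pi_\sz(s))\in S$
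for $s<t$. Then $d(\sz,\rho(\sz,s))=\lim_n(t_{p_n}-s)=t-s$, so $\rho(\sz,\cdot)$ extends
isometrically to $s=t$. Below any time $s<t$, the path $\pi_\sz$ is a path of the skeleton.
Therefore (a) follows by continuity from the corresponding facts in $S$.

For (b), take $q_i^n$ as in the proof of property 3 and fix $\eps>0$. With probability tending
to one, $\pi_{q_i^n}$ agrees on $(-\infty,t_{z_i}-\eps]$ with the path attached to $\sz_{z_i}$.
In the enlarged skeleton it agrees there with $\pi_{z_i}$, again with probability tending to one.
Let $n\to\infty$ and then $\eps\to0$.

For (c), the set~\eqref{e:net} has expected cardinality $O(h^{-3/2})$ by~\eqref{e:count}. By
Markov's inequality and Borel--Cantelli, its cardinality is almost surely $O(h^{-\theta})$ along
$h=2^{-n}$, for every integer $L$. It remains to note that, by~\eqref{e:closure}, $\ST^{(r)}$
lies in the closure of $S\cap B$ for some box $B$.
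\end{proof}

By (a), a geodesic descends one ray and climbs another, and two points with the same time
coordinate coincide if their paths agree just below that time. In the terminology of~\cite{CH},
$\zeta$ is thus a directed tree with radial map $\rho$, and it satisfies the tree condition.

\appendix

\section{Measurability}\label{a:code}

We recall the metric of~\cite[Section 2.2]{CH}. Fix a smooth $\psi\le1$ which equals $1$ on
$[1,2]$ and vanishes outside $[\frac12,4]$, and write
$H_k(\sz,\sw)=2^{k\alpha}\psi(2^kd(\sz,\sw))\,(M(\sz)-M(\sw))$. For two quadruplets $\zeta,\zeta'$
and $r>0$, let
\[
\Delta_r(\zeta,\zeta')=\inf_{\cC}\Big[\tfrac12\sup|d(\sz,\sw)-d'(\sz',\sw')|
+\sup\|M(\sz)-M'(\sz')\|+\sup_{k\in\N}\,\sup\|H_k(\sz,\sw)-H_k'(\sz',\sw')\|\Big].
\]
The infimum is over correspondences containing $(\ast,\ast')$, a correspondence being a subset
$\cC$ of $\ST^{(r)}\times\ST'^{(r)}$ which projects onto both factors. The unlabelled suprema
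are over $(\sz,\sz'),(\sw,\sw')\in\cC$. Let also
$b_\zeta(r)=\sup\{d(\ast,\sz):M(\sz)\in[-r,r]^2\}$ for $r\ge0$, and $b_\zeta(r)=0$ for $r<0$. Then
\begin{equation}\label{e:metric}
\Dsp(\zeta,\zeta')=\int_0^\infty e^{-r}\big(1\wedge\Delta_r(\zeta,\zeta')\big)\,\mathrm dr
+\int_0^\infty e^{-r}\big(1\wedge d^{\,r}_{\mathrm{M1}}(b_\zeta,b_{\zeta'})\big)\,\mathrm dr\,,
\end{equation}
where $d^{\,r}_{\mathrm{M1}}$ metrises Skorokhod's M1 topology on $[-1,r]$. We use one fact about
the latter: non-decreasing c\`adl\`ag functions converge in M1 to a c\`adl\`ag function as soon
as they converge to it pointwise on a dense set containing both
endpoints~\cite[Corollary 12.5.1]{W}.

These formulae do not use the tree structure, and we apply them also to finite pointed metric
spaces with a map to $\R^2$. The triangle inequality persists, as one sees by composing
correspondences. The first integral may be read as an upper integral, so no measurability in
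$r$ is required.

\begin{proof}[Proof of Lemma~\ref{l:code}]
Enumerate $\Q^2$ as $q_0=0,q_1,\dots$. For $a\in\cA$, let $\zeta_n(a)$ be the set
$\ST_n=\{q_0,\dots,q_n\}$, with base point $q_0$, metric $a_n=\lceil na\rceil/n$, and the
inclusion in $\R^2$ as evaluation map. The map $a\mapsto\zeta_n(a)$ takes countably many values,
each on a measurable set. Hence
\[
\cA_F=\Big\{a\in\cA\,:\,\lim_{n\to\infty}\,\inf_{\zeta'\in F}\Dsp(\zeta_n(a),\zeta')=0\Big\}
\]
is measurable. As $F$ is closed, it suffices to prove that $\Dsp(\zeta,\zeta_n(a))\to0$ whenever
$a$ codes $\zeta$. We identify $q$ with $\sz_q$, so that $d\le a_n\le d+1/n$ on $\ST_n$.

Fix $R>0$ and write $\omega=\omega^{(R)}(M,\cdot)$. By compactness and density, there are
$\eps_n\ge1/n$ tending to $0$ such that every point of $\ST^{(R)}$ is within $\eps_n$ of $\ST_n$.
For $r\le R$ put
\[
\cC=\{(\sz,q)\in\ST^{(r)}\times\ST_n^{(r)}\,:\,d(\sz,q)\le3\eps_n\}\,.
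\]
This is a correspondence. Indeed, each $q\in\ST_n^{(r)}$ is paired with itself, and each
$\sz\in\ST^{(r)}$ within $2\eps_n$ of $\ast$ is paired with $q_0$. For any other
$\sz\in\ST^{(r)}$, move a distance $2\eps_n$ along the geodesic towards $\ast$ and pick
$q\in\ST_n$ within $\eps_n$ of the point reached. Then $d(\sz,q)\le3\eps_n$ and
$a_n(q_0,q)\le r-\eps_n+1/n\le r$.

For this $\cC$, the first two suprema in $\Delta_r$ are at most $7\eps_n$ and $\omega(3\eps_n)$.
The $k$-th term in the third is at most
\[
C\,2^{k\alpha}\min\big\{\omega(2^{2-k}),\ 2^k\eps_n+\omega(3\eps_n)\big\}\,,
\]
with $C$ independent of $k$, $n$ and $r$. The first bound comes from the support of $\psi$ and
$d\le a_n$. The second holds because $\psi$ is Lipschitz and $M$ is bounded on $\ST^{(R)}$.
By the little H\"older property, the first makes all terms with large $k$ small, uniformly in $n$.
By the second, each of the finitely many remaining terms vanishes as $n\to\infty$. So
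$\Delta_r(\zeta,\zeta_n(a))\to0$ uniformly in $r\le R$. Since $R$ is arbitrary, the first integral
in~\eqref{e:metric} tends to $0$.

Finally, let $0\le r'<r$. Every $\sz$ with $M(\sz)\in[-r',r']^2$ is a limit in $\ST$ of rational
points of $[-r,r]^2$. Therefore
\[
b_\zeta(r')\le\liminf_nb_{\zeta_n(a)}(r)\le\limsup_nb_{\zeta_n(a)}(r)\le b_\zeta(r)\,.
\]
The non-decreasing functions $b_{\zeta_n(a)}$ thus converge to $b_\zeta$ on $[-1,0)$ and at all but
countably many $r\ge0$. By the fact quoted above and dominated convergence, the second integral
in~\eqref{e:metric} tends to $0$ as well.
\end{proof}

\begin{thebibliography}{DEFKZ00}

\bibitem[Ald93]{Ald} D.~Aldous. The continuum random tree III.
\emph{Ann. Probab.} \textbf{21} (1993), 248--289.

\bibitem[Arr79]{A} R.~Arratia. \emph{Coalescing Brownian motions on the line}.
Ph.D. thesis, University of Wisconsin, Madison, 1979.

\bibitem[CH23a]{CH} G.~Cannizzaro and M.~Hairer. The Brownian Web as a random $\R$-tree.
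\emph{Electron. J. Probab.} \textbf{28} (2023), 1--47. arXiv:2102.04068.

\bibitem[CH23b]{CHbc} G.~Cannizzaro and M.~Hairer. The Brownian Castle.
\emph{Comm. Pure Appl. Math.} \textbf{76} (2023). arXiv:2010.02766.

\bibitem[DEFKZ00]{DEFKZ} P.~Donnelly, S.~N.~Evans, K.~Fleischmann, T.~G.~Kurtz and X.~Zhou.
Continuum-sites stepping-stone models, coalescing exchangeable partitions and random trees.
\emph{Ann. Probab.} \textbf{28} (2000), 1063--1110.

\bibitem[Eva08]{E} S.~N.~Evans. \emph{Probability and real trees}.
Lecture Notes in Mathematics 1920, Springer, 2008.

\bibitem[FINR04]{FINR} L.~R.~G.~Fontes, M.~Isopi, C.~M.~Newman and K.~Ravishankar.
The Brownian web: characterization and convergence.
\emph{Ann. Probab.} \textbf{32} (2004), 2857--2883.

\bibitem[GSW16]{GSW} A.~Greven, R.~Sun and A.~Winter. Continuum space limit of the genealogies
of interacting Fleming--Viot processes on $\Z$. \emph{Electron. J. Probab.} \textbf{21} (2016).

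\bibitem[Sah17]{Saha} K.~Saha. Continuum random tree as the scaling limit for a drainage network
model: a Brownian web approach. arXiv:1704.00429.

\bibitem[SSS17]{SSS} E.~Schertzer, R.~Sun and J.~M.~Swart. The Brownian web, the Brownian net,
and their universality. In \emph{Advances in disordered systems, random processes and some
applications}, Cambridge University Press, 2017. Numbering as in arXiv:1506.00724.

\bibitem[TW98]{TW} B.~T\'oth and W.~Werner. The true self-repelling motion.
\emph{Probab. Theory Related Fields} \textbf{111} (1998), 375--452.

\bibitem[Whi02]{W} W.~Whitt. \emph{Stochastic-process limits}. Springer, 2002.

\end{thebibliography}

\end{document}
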